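# On the Failure of Naive Aging in the SK Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Glauber dynamics of the Ising Sherrington–Kirkpatrick model after a quench to any temperature $T<T_c$. We prove that naive aging is impossible if the aging response is nonnegative and integrable, and the correlation decays to zero as a power and leaves its plateau with an exponent larger than $1/3$. The result allows arbitrary corrections to scaling. It extends to every scaling form with a single clock, including interrupted and logarithmic aging. Dynamical mean field equations, marginal stability and an effective temperature are not assumed.

---

A spin glass quenched below its critical temperature keeps evolving, more slowly as it gets older. Mean field theory [1, 2] offers two basic descriptions of this evolution.

- All slow degrees of freedom follow one clock $u$, and two-time functions depend on $u(t)-u(s)$. Naive aging is the case $u=\ln t$. The spherical SK model ages in this way [3].
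- There are infinitely many separated time scales, each with its own effective temperature.

The Ising SK model is expected to be of the second kind. The analytic argument of Cugliandolo and Kurchan [1] works near $T_c$ and uses an ansatz for the relation between response and correlation. Recent treatments of this and related models also assume one temperature on each scale [4].

Marinari, Parisi and Rossetti [5] saw clear deviations from naive aging in simulations at $T=0.5\,T_c$. Their data remained compatible with asymptotic naive aging plus power corrections. They were also compatible with scaling in $\ln t/\ln s$, which is again a single clock [6]. Later simulations pointed to many time scales [7] or to persistent memory [8]. The infinite volume dynamics has a rigorous description on bounded time intervals [9], but we know of no theorem that decides among these scaling forms.

Here we exclude regular one-clock scaling at every $T<T_c$. The proof is by contradiction and has four steps.

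1. One-clock aging produces a stationary curve of TAP solutions.
2. Counting such curves shows that the cavity field is Gaussian in both directions of time.
3. This forces a single effective temperature and fixes the law of the local field.
4. That law violates a stability bound obtained along the way.

The picture of aging as motion among TAP states is from [10], and the link between time reversal and effective temperatures is discussed in [6]. We use entropy production as in [11], and the counting extends that of [12]. The last step relies on a theorem of Lopatto [13].

We begin with the model. The couplings $J_{ij}=J_{ji}$, $i<j$, are independent centered Gaussians of variance $1/N$, so $T_c=1$. Put $b_i=\beta\sum_jJ_{ij}\sigma_j$. Spin $i$ flips at rate $r_i=r(\sigma_ib_i)$, where $r(y)=e^{-2y}r(-y)$, $r$ is bounded, and $\log r$ has bounded first and second derivatives. An example is $r=(1+e^{2py})^{-1/p}$, which is the heat bath rule for $p=1$ and approaches the Metropolis rule for large $p$. We start from all spins up. By gauge invariance this is equivalent to a random start. Averaging over couplings and dynamics, set
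$$C_N(t,s)=N^{-1}E\,\sigma(t)\cdot\sigma(s),\qquad A_N(t,s)=N^{-1}E\,\sigma(t)\cdot b(s).$$

A *clock* is a continuous, increasing, unbounded function with $u(t+1)-u(t)\to0$. We say that the dynamics *ages with one clock* if
$$\limsup_{N\to\infty}\Big(|C_N(t,s)-c(v)|+|A_N(t,s)-a(v)|\Big)\to0,\qquad v=u(t)-u(s),\tag{1}$$
whenever $s\to\infty$ and $t-s\to\infty$ with $v$ bounded, for scaling functions of the following kind.

- The function $c$ is even and continuous, $q=c(0)>0$, and $c(v)=O(|v|^{-1-\eta})$ for some $\eta>0$. Its Fourier transform $\hat c$ has only isolated zeros.
- For some integrable $K\ge0$ on $(0,\infty)$, with $\kappa=\beta^2(1-q)$,
$$a(v)=2\kappa c(v)+\int_0^\infty K(w)\,[c(v-w)+c(v+w)]\,dw.\tag{2}$$

For naive aging, the decay and Fourier conditions both hold if the correlation decays as a power of $t/s$, since $\hat c$ is then analytic.

Equation (2) expresses the usual scaling of the response $R$. Indeed, Gaussian integration by parts gives, at $N=\infty$,
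$$A(t,s)=\beta^2\int[R(t,t')C(t',s)+R(s,t')C(t',t)]\,dt'.$$
This becomes (2) when $\beta^2R$ consists of an equilibrium part of mass $\kappa$ and an aging part $K(u(t)-u(t'))\,u'(t')$. We use only (1) and (2).

**Theorem.** *Let $\beta>1$. If the dynamics ages with one clock, then*
$$\liminf_{v\downarrow0}\frac{q-c(v)}{v^{1/3}}>0.$$
*In particular, one-clock aging with $q-c(v)=O(v^\gamma)$, $\gamma>1/3$, is impossible.*

From now on we assume (1) and (2), and that this lower limit is zero.

The first step needs some estimates at finite $N$. Let $\sigma^k$ be $\sigma$ with spin $k$ reversed, and put
$$\partial_kf=f(\sigma^k)-f(\sigma),\qquad \mathcal L=\sum_kr_k\partial_k,\qquad P_t=e^{t\mathcal L},\qquad F_t=P_t\sigma.$$
We discard the event $\|J\|>3$, whose probability is exponentially small.

Let $M_i$ be the martingale that has drift $-\sigma_ir'(\sigma_ib_i)$ and jumps by $\sigma_i(\log r)'(\sigma_ib_i)$, evaluated before the flip, when spin $i$ flips. The derivative in $J_{ij}$ of the log-probability of a trajectory is
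$$S_{ij}=\beta\int(\sigma_j\,dM_i+\sigma_i\,dM_j).$$

**Lemma 1.** *At fixed times, the Jacobian $(\partial_kF_{t,i})$ has operator norm $O(1)$. So does the covariance matrix of $\sigma(t)$, given $J$ and an earlier configuration. If $s\le t$ and $G$ is $\sigma$, $b$ or $F_L$, then $N^{-1}\sigma(t)\cdot G(\sigma(s))$ has variance $O(1/N)$.*

*Proof.* With $g_k=\partial_kP_tf$,
$$(\partial_t-\mathcal L)|g|^2=2\sum_{j,k}g_k(\partial_kr_j)(g_j+\partial_jg_k)-\sum_{j,k}r_j(\partial_jg_k)^2.$$
The terms $j=k$ are $O(|g|^2)$. For $j\ne k$,
$$\partial_kr_j=-2\beta\sigma_j\sigma_kJ_{jk}r'(\sigma_jb_j)+O(J_{jk}^2),\qquad (\partial_kr_j)^2/r_j=O(J_{jk}^2).$$
Since $\sum_jJ_{jk}^2\le9$, the matrix $(\partial_kr_j)$ has bounded norm. Completing the square in $\partial_jg_k$ bounds the right side by a constant times $|g|^2$. Hence $|\nabla P_tf|^2\le e^{O(t)}P_t|\nabla f|^2$, and
$$P_tf^2-(P_tf)^2=\int_0^tP_{t-w}\sum_kr_k(\partial_kP_wf)^2\,dw=O(\sup|\nabla f|^2).$$
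Linear $f$ give the first two claims. Using also $f=F_{t-s}\cdot G/N$, we see that the overlap has variance $O(1/N)$ given $J$.

It remains to control its mean given $J$. When $G=F_L$, represent $G$ by a second copy of the dynamics started from $\sigma(s)$. We have $E[(\sum V_{ij}S_{ij})^2\mid J]=O(N\sum V_{ij}^2)$. By Cauchy–Schwarz, the gradient in $J$ of the mean overlap is therefore $O(1)$. The explicit $J$ in $b$ also contributes $O(1)$. The Gaussian Poincaré inequality finishes the proof. ∎

Call a law $\mu$ on $\mathbb R^n$ *realized* if, along a sequence $N\to\infty$ and with probability $e^{-o(N)}$, there are $h^1,\dots,h^n\in\mathbb R^N$ whose joint empirical law tends to $\mu$ and which solve the TAP equations approximately:
$$|h^k+(\kappa-\beta J)\tanh h^k|=o(\sqrt N).\tag{3}$$

**Proposition 2.** *For any $v_1<\dots<v_n$ there is a realized law for which, with $m_k=\tanh h_k$,*
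$$E\,m_km_l=c(v_k-v_l),\qquad E\,(h_k+\kappa m_k)m_l=a(v_k-v_l).\tag{4}$$

*Proof.* Let $N\mathcal S_N(t)$ be the mean relative entropy of the law of $\sigma(t)$, given $J$, with respect to the Gibbs measure. The functions $\mathcal S_N$ are nonincreasing and uniformly bounded. Pass to a subsequence on which they converge at integer times. Their decrease over $[s,s+L]$ then vanishes as $N\to\infty$ followed by $s\to\infty$. We write $\approx$ for equality in this double limit, taken along subsequences, and in probability for random quantities. Move the origin of time to a point of $[s,s+1]$ where $\mathcal S_N'\approx0$.

*Local equilibrium.* If $w_k(\sigma^k)=-w_k(\sigma)$ and $\sum_kw_k^2=O(N)$, then
$$N^{-1}E\sum_kr_kw_k\approx0,$$
both at time $0$ and after integration over a bounded interval. To see this, let $p,p'$ be the two probability fluxes through an edge of the cube. The average equals $\sum(p-p')w$, and $\sum(p-p')^2/(p+p')$ is at most the entropy production $\sum(p-p')\log(p/p')$. Now apply Cauchy–Schwarz.

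The choice $w_k=\partial_kf$ shows that $N^{-1}Ef(\sigma(t))$ becomes independent of $t$ whenever $|\nabla f|^2=O(N)$. The choice $w_k=F_t\cdot\partial_kF_{t'}-F_{t'}\cdot\partial_kF_t$ shows that $N^{-1}E\,F_t\cdot F_{t'}$ depends only on $t+t'$. Thus, with $F_t$ evaluated at $\sigma(0)$,
$$N^{-1}E\,\sigma(t)\cdot\sigma(t')\approx C_{\rm st}(|t-t'|),\qquad N^{-1}E\,F_t\cdot F_{t'}\approx C_{\rm st}(t+t').$$
The second kernel is positive semidefinite, so $C_{\rm st}$ is convex. Being bounded, it is nonincreasing, and by (1) its limit is $q$.

*Fluctuation–dissipation.* Start the dynamics from the law of $\sigma(L)$, run it for time $L$, and reverse the path. By detailed balance, the true path law has mean relative entropy $N[\mathcal S_N(0)-\mathcal S_N(L)]$ with respect to this reversed law. Since $(\log r)'(y)+(\log r)'(-y)=-2$, the increments of $M_j-\sigma_j$ are backward martingale increments under the reversed law. Hence
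$$N^{-1}\sum_jV_j\int_0^Lw(t)\,d(M_j-\sigma_j)\approx0\tag{5}$$
for bounded deterministic $w$ and bounded functions $V_j$ of $(J,\sigma(L))$. Indeed, the jumps are $O(1/N)$ and occur at rate $O(N)$. Deviations are thus exponentially unlikely under the reversed law, and the entropy inequality transfers their vanishing probability to the true law.

*The local field.* Take $L'\gg L$ and put $m=F_{L'}(\sigma(0))$ and $y=\beta Jm$. Computing $m$ from $\sigma(L)$ instead changes it by $2C_{\rm st}(2L')-2C_{\rm st}(2L'+L)$ in mean square per site. This vanishes as $L'\to\infty$, and so does the corresponding change in $y$.

Let $\Theta_i=\Theta(m_i,y_i)$ and $\psi_i=\psi(\sigma_i(L),b_i(L))$ be smooth compactly supported test functions. Covariances and centerings, the latter marked by a tilde, are conditional on $(J,\sigma(0))$. Integrate by parts in $J_{ij}$ in
$$X=\frac1N\sum_iE\,\Theta_i\,{\rm Cov}(\psi_i,b_i(L))=\frac\beta N\sum_{i\ne j}E\,J_{ij}\Theta_i\,{\rm Cov}(\psi_i,\sigma_j(L)).$$
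Differentiating the law of $\sigma(0)$ produces $S_{ij}$ over the past. Differentiating $\Theta_i$ produces $\beta m_j$ and the conditional means of $\sigma_i(L')S_{ij}$ and $b_i(L')S_{ij}$. All these are $O(1)$ in mean square, averaged over $i,j$. Lemma 1 gives $\sum_{ij}{\rm Cov}(\psi_i,\sigma_j(L))^2=O(N)$, so these terms vanish as $N\to\infty$. Differentiating the covariance leaves
$$X\approx\frac{\beta^2}N\sum_iE\,\Theta_i\Big[\lambda(L)\,\partial_b\psi_i+\tilde\psi_i\int_0^L\lambda\,dM_i+\tilde\psi_i\int_0^L\sigma_i\,d\rho\Big],$$
where
$$\lambda(t)=N^{-1}\tilde\sigma(L)\cdot\sigma(t)\approx C_{\rm st}(L-t)-C_{\rm st}(L+t),$$
$$\rho(t)=N^{-1}\tilde\sigma(L)\cdot[M(t)-M(0)]\approx C_{\rm st}(L-t)-C_{\rm st}(L).$$
The first limit follows from Lemma 1. The second follows from (5), since the centering contributes a martingale of variance $O(1/N)$. The rates are bounded, so both limits are uniform in $t$, and the total variations of $M_i$ and $\sigma_i$ have bounded moments. We may therefore substitute the limits.

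The centering in the middle term can now be dropped. Computing $\Theta_i$ from $\sigma(L)$ and using (5), we replace $dM_i$ there by $d\sigma_i$. Up to an error that vanishes as $L'\to\infty$, the bracket becomes
$$(1-C_{\rm st}(2L))(\partial_b\psi_i+\sigma_i(L)\psi_i)+\psi_i\int_0^L\sigma_i(t)\,d_tC_{\rm st}(L+t)-\psi_i\int_0^LF_{t,i}\,d_tC_{\rm st}(L-t).$$
Next let $L\to\infty$. The first integral tends to zero. The second approaches $(1-q)m_i$, because $F_t$ approaches $m$ in mean square for large $t$.

By local equilibrium, the site-averaged law of $(\sigma_i,b_i,m_i,y_i)$, all computed from the configuration at one time, does not depend on that time. Any of its limits as $L'\to\infty$ therefore satisfies
$$E\,\Theta\psi\,(b-y)=\kappa\,E\,\Theta\,[\partial_b\psi+(\sigma-m)\psi],\qquad E\,\Theta\,(\sigma-m)=0.$$
So, given $(\sigma,m,y)$, the field $b$ is Gaussian with mean $y+\kappa(\sigma-m)$ and variance $\kappa$.

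Since $E\,\Theta_i\sigma_i(t)$ becomes constant in $t$, we also have $E\,\Theta\,\sigma r(\sigma b)=0$. For the Gaussian law just found, the mean flip rates of $\sigma=+1$ and $\sigma=-1$ have ratio $e^{-2(y-\kappa m)}$. Balancing the two fluxes gives $m=\tanh(y-\kappa m)$. Thus $h=y-\kappa m$ satisfies (3) in the limit.

*Several times.* Apply this at the times $u^{-1}(u_0+v_k)$, with $u_0\to\infty$. By the formulas for $C_{\rm st}$, each $m$ approaches the average of $\sigma$ over its window of length $L'$. Then (1) and Lemma 1 give the overlaps (4) in probability. Take a diagonal sequence, and choose $\mu$ in the support of a limiting distribution of the empirical laws. ∎

The second step starts by counting TAP solutions. From now on $m=\tanh h$ and $D=1-m^2$. For $d<1$ put
$$\Lambda(d)=E[\log(1-dD)+dD]+\frac{d^2}{2\beta^2},\qquad \ell=\inf_{d\le0}\Lambda(d)\le0.$$
Let $\mathsf C$ and $\mathsf A$ be the two matrices in (4). The first is invertible, because $\hat c>0$ almost everywhere.

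**Proposition 3.** *A realized law with the moments (4) satisfies*
$${\rm KL}\big(\mu\,|\,\mathcal N(0,\beta^2\mathsf C)\big)\le\frac{{\rm tr}(\mathsf C^{-1}\mathsf A-2\kappa)^2}{4\beta^2}+\sum_{k=1}^n\ell_k,\tag{6}$$
*where KL is relative entropy and $\ell_k$ is computed from $h_k$.*

*Proof.* Add an independent diagonal of norm $o(1)$ to make $J$ a GOE matrix. Let $\Psi(h)=h+(\kappa-\beta J)\tanh h$, and let $\varphi_\epsilon$ be the density of $\mathcal N(0,\epsilon^2I_N)$. Consider
$$I=\int\prod_k\varphi_\epsilon(\Psi(h^k))\,dh^k.$$
The integral is restricted to $|h^k|^2\le{\rm const}\cdot N$ and to empirical laws in a neighborhood $U$ of $\mu$. We let $N\to\infty$, then $\epsilon\to0$, then $U\downarrow\mu$.

For an upper bound we need the density of the vectors $\beta Jm^k$, plus noise of size $\epsilon$, at $y^k=h^k+\kappa m^k$. Their components orthogonal to the span of the $m^k$ form $N-n$ independent rows of covariance close to $\beta^2\mathsf C$. The independent component inside the span is an $n\times n$ GOE block, and costs $N\,{\rm tr}(\mathsf C^{-1}\mathsf A)^2/4\beta^2$. The log-density per site is therefore asymptotically at most
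$$-\tfrac12\log\det(2\pi\beta^2\mathsf C)-\frac{\overline{y^{\top}\mathsf C^{-1}y}-{\rm tr}(\mathsf C^{-1}\mathsf A)^2}{2\beta^2}-\frac{{\rm tr}(\mathsf C^{-1}\mathsf A)^2}{4\beta^2},$$
where the bar is a site average. Substituting $y=h+\kappa m$ and applying Sanov's theorem gives
$$\limsup\frac1N\log EI\le-{\rm KL}+\frac{{\rm tr}(\mathsf C^{-1}\mathsf A-2\kappa)^2}{4\beta^2}-\frac{n\kappa^2}{2\beta^2}.\tag{7}$$

For a lower bound, suppose the vectors in (3) exist. Let $G_k=1+(\kappa-\beta J)D_k$ be the Jacobian of $\Psi$ at $h^k$, and put $B_k=(G_k^{\top}G_k+\rho)^{-1/2}$ with $\rho>0$. Displace $h^k$ by $\epsilon B_k\xi^k$, with $\xi^k$ standard Gaussian. With high probability the result stays in the domain of integration. We have $\|G_kB_k\|\le1$, and the Taylor remainder of $\Psi$ has mean square $O(N\epsilon^4/\rho^2)$. Jensen's inequality gives
$$N^{-1}\log I\ge N^{-1}\sum_k\log\det B_k-o(1).$$

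The GOE is asymptotically free from diagonal matrices. This applies to the random $D_k$ as well: deviations of $N^{-1}\log\det B_k$ at fixed $D_k$ have probability $e^{-{\rm const}\,N^2}$, while a net of diagonal matrices has $e^{O(N)}$ points. Let $\mathsf s$ be semicircular and free from $D$, and let $\tau$ be the trace. As $N\to\infty$ and then $\rho\to0$, $-N^{-1}\log\det B_k$ tends to
$$\tau\log|1+(\kappa-\beta\mathsf s)D|=E\log D+\tau\log|D^{-1}+\kappa-\beta\mathsf s|.\tag{8}$$

For $t>0$, consider Pastur's equation
$$w-\beta^2E(D^{-1}+\kappa+t-w)^{-1}=0.$$
Its left side is concave in $w$ and negative for $w\le0$. It is positive at $w=\kappa$, since $\kappa=\beta^2ED$. So there is a unique root below $\kappa$, and this root is simple. Hence the resolvent trace continues analytically to all $t>0$, and $D^{-1}+\kappa-\beta\mathsf s\ge0$. Integrating from $t=\infty$ gives
$$\tau\log(D^{-1}+\kappa+t-\beta\mathsf s)=\min_{w\le\kappa}\Big\{E\log(D^{-1}+\kappa+t-w)+\frac{w^2}{2\beta^2}\Big\}.$$
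Set $w=\kappa+d$ and let $t\to0$. Then (8) is at most $\kappa^2/2\beta^2+\ell_k$. The lower bound on $I$ holds with probability $e^{-o(N)}$, so comparison with (7) proves (6). ∎

By (3), realized laws have bounded second moments and satisfy $E(h_k-h_l)^2\le(3\beta+\kappa)^2E(m_k-m_l)^2$. Apply Proposition 2 to longer and longer pieces of the lattice $2^{-j}\mathbb Z$, average over translations, and let $j\to\infty$. Marginals of realized laws are realized, relative entropy is convex and lower semicontinuous, and $\Lambda(d)$ is linear in the law. We obtain a stationary, mean square continuous process $h(v)$, $v\in\mathbb R$, all of whose finite-dimensional laws satisfy (4) and (6).

Define its forward and backward cavity fields by
$$z(v)=h(v)-\int_0^\infty K(w)\,m(v-w)\,dw,\qquad z'(v)=h(v)-\int_0^\infty K(w)\,m(v+w)\,dw.$$

**Proposition 4.** *Each of $z$ and $z'$ is a centered Gaussian process with covariance $\Gamma=\beta^2c$. Moreover*
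$$\beta^2ED^2\le1.\tag{9}$$

*Proof.* Sample the process at spacing $\delta$. Let $\hat C(\theta)$ and $\hat A(\theta)$ be the Fourier series of $c(j\delta)$ and $a(j\delta)$. By Poisson summation, $\hat C$ is everywhere positive for all but countably many $\delta$. We let $\delta\to0$ through such values, with
$$(q-c(\delta))^3/\delta\to0.\tag{10}$$

By Wiener's lemma there is a real summable filter $(k_j)_{j\ge0}$ with $2\,{\rm Re}\,\hat k=\hat A/\hat C-2\kappa$. Put $d=k_0$. By (2), ${\rm Re}\,\hat k(\omega\delta)$ is the average of ${\rm Re}\,\hat K(\omega+2\pi n/\delta)$ with weights $\hat c(\omega+2\pi n/\delta)$. It therefore converges boundedly and almost everywhere to ${\rm Re}\,\hat K(\omega)$. Its mean $d$ over a period tends to zero, because $\hat K$ vanishes at infinity. Both filters are causal, and harmonic conjugation is bounded on $L^2(d\omega/(1+\omega^2))$. Hence
$$\hat k(\omega\delta)\to\hat K(\omega)\quad\text{locally in }L^2.\tag{11}$$

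Let $\alpha$ be the causal whitening filter, with $|\hat\alpha|^2=1/\hat C$ and $\alpha_0=1/\varepsilon$. Here $\varepsilon^2$ is the linear prediction error of $m_0$ from its past, so
$$\varepsilon^2\le2(q-c(\delta)).$$
Put $z^\delta=h-k*m$ and $\zeta=\alpha*z^\delta$. Let $Q$ be the mean relative entropy of $\zeta_0$, given $(h_j)_{j<0}$, with respect to $\mathcal N(0,\beta^2)$. Let $Q_0$ be the same quantity for $(\alpha*h)_0$.

Divide (6) by $n$ and let $n\to\infty$. Since $\hat C$ is positive and has summable coefficients, the standard Toeplitz limit theorems apply. With $\Sigma=\sum_{j\ge1}k_j^2$, they give
$$Q_0\le\frac{2d^2+\Sigma}{2\beta^2}+\ell.$$
The cross spectrum of $h$ and $m$ is $(\kappa+2\,{\rm Re}\,\hat k)\hat C$. Therefore
$$E\zeta_0^2=E(\alpha*h)_0^2-3d^2-\Sigma-2\kappa d.$$
Given the past, the change of variable from $(\alpha*h)_0$ to $\zeta_0$ has derivative $1-dD$. Combining these facts,
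$$0\le Q=Q_0-E\log(1-dD)-\frac{3d^2+\Sigma+2\kappa d}{2\beta^2}\le\ell-\Lambda(d).\tag{12}$$
Since $d\to0$, this forces $\ell=0$. The expansion $\Lambda(d)=\frac12d^2(\beta^{-2}-ED^2)+O(d^3)$ then gives (9).

We claim that $Q=O(\varepsilon^6)$. If $d\le0$, or if (9) is strict and $\delta$ is small, then (12) gives $Q=0$. It remains to treat $d>0$ with $\beta^2ED^2=1$. Then $Q=O(d^3)$, and we must show $d=O(\varepsilon^2)$.

Given the past, write $(\alpha*m)_0=e(\zeta_0)$. Then
$$E\,e(\zeta_0)^2=1,\qquad e'=\frac D{1-dD},\qquad e''=O(\varepsilon).$$
Talagrand's inequality [14] says that the squared Wasserstein distance to a product of laws $\mathcal N(0,\beta^2)$ is at most $2\beta^2$ times the relative entropy. So there is $G\sim\mathcal N(0,\beta^2)$, independent of the past, with $E(\zeta_0-G)^2=O(d^3)$. Conditionally on the past, Gaussian integration by parts and the Poincaré inequality give
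$$E\,e(G)^2\ge\beta^2(E\,e'(G))^2\ge\beta^2E\,e'(G)^2-O(\varepsilon^2).$$
Replacing $G$ by $\zeta_0$ on both sides and averaging,
$$1\ge\beta^2ED^2+2d\beta^2ED^3-O(\varepsilon^2+d^{3/2}).$$
Thus $d=O(\varepsilon^2)$, which proves the claim. By (10), $Q=o(\delta)$.

A block of $n$ variables $\zeta_j$ has relative entropy at most $nQ$ with respect to independent Gaussians $G_j$. Talagrand's inequality and averaging over translations give a stationary coupling with $E(\zeta_0-G_0)^2\le2\beta^2Q$. Since $\sup\hat C=O(1/\delta)$,
$$E\big(z^\delta_0-(\alpha^{-1}*G)_0\big)^2=O(Q/\delta)\to0.$$
The sequence $\alpha^{-1}*G$ is Gaussian with covariance $\Gamma(j\delta)$.

Finally, let $\phi$ have a smooth, compactly supported Fourier transform. Then $\delta\sum_j\phi(j\delta)z_j^\delta\to\int\phi z$ in mean square. On the support of $\hat\phi$ this follows from (11). The aliased frequencies contribute nothing in the limit, because $\delta\hat C(\omega\delta)\to\hat c(\omega)$ locally uniformly. Hence $z$ is Gaussian with covariance $\Gamma$. The process $h(-v)$ also satisfies (4) and (6), which gives the result for $z'$. ∎

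The cross spectrum of $z$ and $m$ has modulus $|\kappa+\hat K|\,\hat c$, while their spectra are $\beta^2\hat c$ and $\hat c$. Cauchy–Schwarz and continuity at $\omega=0$ give a second stability bound:
$$\kappa+\int_0^\infty K\le\beta.\tag{13}$$

In the third step we compare the two Gaussian descriptions.

**Proposition 5.** *There is $x\ge0$ such that $K=-x\Gamma'$ on $(0,\infty)$. The law of $h(0)$ has density*
$$\nu(y)\propto e^{-y^2/2\beta^2q}\cosh^xy.\tag{14}$$

*Proof.* Put $\Delta(v)={\rm sgn}(v)K(|v|)$, so that $z'-z=\Delta*m$. For real $\phi\in L^1$, let $f=\Gamma*\phi$. Tilt the measure by $\exp(t\int\phi z)$ with $t>0$, and call the resulting average $E_t$. Since $\int\phi z$ and $\int\phi z'$ have the same law,
$$E_t\exp\Big(-t\int(\Delta*\phi)\,m\Big)=1.$$
Jensen's inequality gives $\int(\Delta*\phi)\,E_tm\ge0$. The tilt shifts $z$ by $tf$, and $|h-z|\le\int K$. So $E_tm\to{\rm sgn}f$ as $t\to\infty$, wherever $f\ne0$. Tilting with $z'$ gives the opposite inequality. Hence
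$$\Big|\int(\Delta*\phi)\,{\rm sgn}f\Big|\le\int_{f=0}|\Delta*\phi|.\tag{15}$$

For $\omega>0$ with $\hat c(\omega)>0$, define
$$X(\omega)=\frac2{\omega\hat\Gamma(\omega)}\int_0^\infty K(v)\sin\omega v\,dv.$$
Let $n\ge3$ be odd, with $\hat c(n\omega)>0$. Choose a trigonometric polynomial $\phi_0$ with $\Gamma*\phi_0=f_0=\cos\omega v+\epsilon\sin n\omega v$. Apply (15) to $\phi_0$ restricted to an interval whose length tends to infinity. This shows that $(\Delta*\phi_0)\,{\rm sgn}f_0$ has mean zero over a period. But
$$\Delta*\phi_0=-X(\omega)f_0'+\epsilon n\omega\,[X(\omega)-X(n\omega)]\cos n\omega v.$$
The mean of $f_0'\,{\rm sgn}f_0$ is zero, while that of $\cos n\omega v\;{\rm sgn}f_0$ tends to $\pm2/(\pi n)$ as $\epsilon\to0$. Thus $X(n\omega)=X(\omega)$.

Ratios of odd integers are dense, and $X$ is continuous off a discrete set. So $X$ is a constant $x$, which means $\Delta=-x\Gamma'$. Since $\int K=x\Gamma(0)$, we have $x\ge0$.

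If $x=0$, then $h=z$ and (14) holds. Suppose $x>0$, so that $\Gamma\ge0$. For a path $\xi$ on $[0,\infty)$, let $H=H[\xi]$ solve
$$H(v)=\xi(v)+\int_0^vK(v-w)\tanh H(w)\,dw.$$
Because $K\ge0$, the solution is monotone in $\xi$. Negative times contribute at most $x\Gamma(v)$ in absolute value to $h(v)-z(v)$. Hence
$$H[z-x\Gamma]\le h\le H[z+x\Gamma].\tag{16}$$

Let $E^x$ denote the law of $z$ reweighted by $\cosh^xz(0)$. Under $E^x$ the process $H[z]$ is stationary, by the oscillator bath construction [15]. To see this, suppose first that $\Gamma(v)=g\cdot e^{v\Omega}g$, with $\Omega$ a finite antisymmetric matrix. The flow
$$\dot p=\Omega\big(p-xg\tanh(g\cdot p)\big)$$
preserves volume and the function $|p|^2/2-x\log\cosh(g\cdot p)$. Moreover $g\cdot p(v)=H[z](v)$ for $z(v)=g\cdot e^{v\Omega}p(0)$. This proves stationarity in that case. In general, Fejér smoothing followed by Riemann sums for the spectral integral approximates $\Gamma$ by such functions in $W^{1,1}_{\rm loc}$. The Volterra equation is stable under this approximation.

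Let $\psi$ be bounded, continuous and increasing, and let $F(\xi)$ be the upper limit of the time average of $\psi(H[\xi])$. The time average of $z$ vanishes. By the equation for $H$, so does that of $H[z]-x\Gamma(0)\tanh H[z]$. Since $F$ is invariant under shifts of $H$, stationarity gives
$$E^x\,F(z)\,[z(0)-x\Gamma(0)\tanh z(0)]=0.$$

Write $z=z(0)\Gamma/\Gamma(0)+z^\perp$, and let $\bar F(y)$ be the average of $F$ over $z^\perp$ at $z(0)=y$. This function is nondecreasing, and the last identity reads
$$0=-\int\bar F\,\nu'\,dy=\int\nu\,d\bar F.$$
So $\bar F$ is constant, equal to $E^xF=\int\psi\,\nu$. Shifting $z$ by $\pm x\Gamma$ changes only $z(0)$, and hence $EF(z\pm x\Gamma)=\int\psi\,\nu$. By (16) and the stationarity of $h$, we get $E\psi(h(0))=\int\psi\,\nu$. ∎

For the last step we collect what has been shown. Under the law (14), relations (4), (9) and (13) read
$$E\,m^2=q,\qquad\beta^2ED^2\le1,\qquad\beta(1-q+xq)\le1.\tag{17}$$
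Since $\beta>1$, the third gives $x<1$. If $x=0$, the Gaussian Poincaré inequality gives $q<\beta^2q\,ED^2\le q$, which is impossible.

For $0<x<1$ we use the crossing property proved by Lopatto [13]. Let $\alpha$ be the distribution function of a probability measure on $[0,1]$. Let $\Phi$ solve the Parisi equation
$$\Phi_p+\tfrac12\beta^2(\Phi_{yy}+\alpha(p)\Phi_y^2)=0,\qquad\Phi(1,y)=\log\cosh y.$$
Let $dY_p=\beta^2\alpha\Phi_y\,dp+\beta\,dW_p$ with $Y_0=0$, and put $\mathcal G(p)=E\,\Phi_y(p,Y_p)^2$. Then $\mathcal G'(p)=\beta^2E\,\Phi_{yy}(p,Y_p)^2$. The property is the following: *on any interval where $\alpha$ is constant and positive, $\mathcal G'$ is first strictly decreasing and then strictly increasing, either part being possibly empty.*

Take $\alpha=x$ on $[0,q)$ and $\alpha=1$ on $[q,1]$. By the Cole–Hopf transformation, $\Phi_y(q,\cdot)=\tanh$, the law of $Y_q$ is (14), and $\Phi_{yy}(0,0)=E[D+xm^2]$. So (17) says
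$$\mathcal G(q)=q,\qquad\mathcal G'(q)\le1,\qquad\mathcal G'(0)\le1.$$
The crossing property gives $\mathcal G'<1$ on $(0,q)$. Since $\mathcal G(0)=0$, it follows that $\mathcal G(q)<q$. This contradiction proves the Theorem. ∎

We can now return to the three options considered in [5]. Naive aging with power corrections is the clock $u=\ln t$, since the corrections disappear in (1). Interrupted aging in the variable $(t-s)/s^\mu$, $0<\mu<1$, is the clock $u=t^{1-\mu}$. Scaling in $\ln t/\ln s$ is the clock $u=\ln\ln t$. At no temperature below $T_c$ can any of them describe the whole decay from the plateau to zero with scaling functions as in (1) and (2) and an exponent above $1/3$.

The result has limits. It requires scaling of the response, in the form (2), as well as of the correlation, and it covers smooth rates in continuous time. It leaves open scaling functions with an exponent at most $1/3$, because each step of a sampled curve contributes an error $(q-c(\delta))^3$ and there are $1/\delta$ steps per unit of clock time. It also does not choose between many time scales and a correlation that never decays to zero. That choice is closely tied to the fate of the remnant magnetization.
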